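\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{An elementary proof of the limit law for the ratio of the smallest eigenvalues in the Laguerre Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ratio of the two smallest eigenvalues in the $n\times n$ Laguerre Unitary Ensemble is governed by a Hankel determinant. Atkin, Charlier and Zohren used Riemann-Hilbert analysis to express its hard edge limit through a solution $(q_1,q_2)$ of two coupled Painlev\'e V equations, and to find the behaviour of this solution at $0$ and at $\infty$. We prove these results from identities for orthogonal polynomials and one positivity bound. The bound shows that the rescaled log-determinants form a Cauchy sequence, and it reduces the boundary behaviour to scalar first order equations. We also obtain a single error estimate valid for all values of the parameters, and a rate of convergence for the ratio probability.
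\end{abstract}

\section{Introduction and main results}

For $\alpha>-1$, the Laguerre Unitary Ensemble (LUE) is the probability measure on positive definite Hermitian $n\times n$ matrices $M$ with density proportional to $(\det M)^\alpha e^{-n\operatorname{Tr}M}$. Its eigenvalues have the joint density
\begin{equation}\label{LUE}
\frac{1}{n!\,\widehat Z_{n,\alpha}}\Delta_n(\lambda)^2\prod_{i=1}^n\lambda_i^\alpha e^{-n\lambda_i},
\qquad
\widehat Z_{n,\alpha}=n^{-n(n+\alpha)}\prod_{k=0}^{n-1}k!\,\Gamma(k+\alpha+1),
\end{equation}
on $(0,\infty)^n$, where $\Delta_n(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. Writing $\lambda_{\min}$ and $\lambda_{\mathrm{smin}}$ for the smallest and second smallest eigenvalues, we are interested in
\[
Q_{n,\alpha}(r)=\mathbb P\left(\lambda_{\mathrm{smin}}/\lambda_{\min}>r\right),\qquad r>1.
\]

\subsection*{Some known results}

Tracy and Widom \cite{TW} described the limit law of $4n^2\lambda_{\min}$ by a Painlev\'e V transcendent; for its $1/n$ correction see \cite{Bornemann,PS}. The joint law of the two smallest eigenvalues was computed by Forrester and Hughes \cite{FH} for integer $\alpha$, and by Forrester and Witte \cite{FW} for general $\alpha$. Nishigaki treated it through J\'anossy densities \cite{N1}, and recently studied the ratio in the Jacobi ensemble \cite{N2}.

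The limit of $Q_{n,\alpha}(r)$ was expressed through two coupled Painlev\'e V equations by Atkin, Charlier and Zohren \cite{ACZ}. Their proof, the only one we know of, rests on a model Riemann-Hilbert (RH) problem whose solvability comes from a vanishing lemma. It continues with a Lax pair and three steepest descent analyses: one for large $n$, and one for each boundary condition. A related system appears in the work of Charlier and Doeraene \cite{CD} on the Bessel point process.

At finite $n$, Painlev\'e equations can also be derived from the differential relations for semi-classical orthogonal polynomials, often called the ladder operator method \cite{Magnus,CI,BC,FW}. The work closest to ours in method is that of Lyu, Chen and Xu \cite{LCX} on Laguerre weights with jumps. They obtain Riccati equations at finite $n$ and recover the system of \cite{CD} at the hard edge. There the convergence of the determinant comes from that of the Laguerre kernel to the Bessel kernel, and the boundary behaviour is quoted from \cite{CD}.

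The identities in Section \ref{sec:id} below are of this known type. Our contribution is to combine them with a positivity bound, Lemma \ref{lem:key}, which yields the existence of the limit, the error term and both boundary conditions. Apart from textbook facts on orthogonal polynomials \cite{Szego} and ordinary differential equations, we only use the theorems of Montel and Arzel\`a-Ascoli.

\subsection*{Statement of results}

Fixing the smallest eigenvalue at $y$ leads, as in \cite{ACZ}, to the Hankel determinant
\[
Z_{n,\alpha}(y;r)=\frac1{n!}\int_{[yr,\infty)^n}\Delta_n(\lambda)^2\prod_{i=1}^n(\lambda_i-y)^2\lambda_i^\alpha e^{-n\lambda_i}\,d\lambda_i .
\]
Throughout the paper we put $\nu=\alpha+2>1$. The constants $C$, $c$, and those implied by $\bigO$, depend only on $\alpha$.

\medskip
\noindent\textbf{Asymptotics for the Hankel determinant}

\begin{theorem}\label{thm:main}
Let $\alpha>-1$. There are positive real analytic functions $q_1(x;r)$ and $q_2(x;r)$ on $(0,\infty)\times(1,\infty)$ with the following properties.

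\smallskip\noindent
{\rm (a)} For all $n\ge1$, $s>0$ and $r>1$,
\begin{equation}\label{main}
\log Z_{n,\alpha}\Big(\frac{s}{4n^2};r\Big)-\log\widehat Z_{n,\alpha+2}=I(s;r)+\bigO\Big(\frac{rs}{n}\Big),
\end{equation}
where
\begin{equation}\label{I}
I(s;r)=-\frac14\int_0^s\big(q_1^2(x;r)+rq_2^2(x;r)\big)\log\Big(\frac sx\Big)\,dx .
\end{equation}
{\rm (b)} Let primes denote $x$-derivatives, and put $P_0=1-q_1^2-q_2^2$ and $S=q_1q_1'+q_2q_2'$. Then
\begin{equation}\label{PV}
\begin{aligned}
&xq_1P_0\,(xS)'+\Big[x\Big((xq_1')'+\frac{q_1}{4}\Big)+\frac1{q_1^3}\Big]P_0^2+x^2q_1S^2=\frac{\alpha^2q_1}{4},\\
&xq_2P_0\,(xS)'+x\Big((xq_2')'+\frac{rq_2}{4}\Big)P_0^2+x^2q_2S^2=\frac{\alpha^2q_2}{4}.
\end{aligned}
\end{equation}
{\rm (c)} As $(r-1)x\to\infty$,
\begin{align*}
&q_1^2=\frac{2}{\sqrt{(r-1)x}}+\bigO\Big(\frac1{(r-1)x}\Big),\\
&q_2^2=1-\frac{\alpha}{\sqrt{rx}}-\frac{2}{\sqrt{(r-1)x}}+\bigO\Big(\frac1{(r-1)x}\Big).
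\end{align*}
{\rm (d)} As $rx\to0$, with $J_{\alpha+2}$ the Bessel function of the first kind,
\begin{align*}
&q_1=\sqrt{\frac{2}{\alpha+2}}\,\big(1+\bigO(rx)\big),\\
&q_2=(1-r^{-1})J_{\alpha+2}(\sqrt{rx})\big(1+\bigO(rx)\big)
=\frac{(1-r^{-1})\sqrt{rx}^{\,\alpha+2}}{2^{\alpha+2}\Gamma(\alpha+3)}\big(1+\bigO(rx)\big).
\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{ACZ}. The error there is $\bigO(n^{-1})$ when $(s,r)$ stays in a compact set or $rs\to0$, and $\bigO((rs)^2/n)$ when $rs/n\to0$ and $(r-1)s\to\infty$. All three estimates follow from \eqref{main}. As in \cite{ACZ}, no uniqueness is claimed for the boundary value problem (b)--(d). The pair $(q_1,q_2)$ is constructed there from an RH problem, and here from the derivatives of $I$; see \eqref{defP}.
\end{remark}

\begin{corollary}\label{cor}
As $rs\to0$,
\begin{equation}\label{Ismall}
I(s;r)=-\frac{s}{2(\alpha+2)}\big(1+\bigO(rs)\big)+\bigO\big((rs)^{\alpha+3}\big).
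\end{equation}
For all $s>0$ and $r>1$,
\begin{equation}\label{Ilarge}
I(s;r)=-\frac{rs}{4}+\alpha\sqrt{rs}+2\sqrt{(r-1)s}+\bigO\big(\log(2+rs)\big).
\end{equation}
\end{corollary}

For bounded $r$, the last term of \eqref{Ismall} is absorbed by the preceding one, which gives the form in \cite[Corollary 1.5]{ACZ}. Formula \eqref{Ilarge} is stated there for $r$ in a compact subset of $(1,\infty)$.

\medskip
\noindent\textbf{Limiting distribution of the ratio}

\begin{theorem}\label{thm:Q}
Let $\alpha>-1$. As $n\to\infty$, we have $Q_{n,\alpha}(r)=Q_\alpha(r)\big(1+\bigO(n^{-1})\big)$ uniformly for $r>1$, where
\[
Q_\alpha(r)=\frac{1}{4^{\alpha+1}\Gamma(\alpha+1)\Gamma(\alpha+2)}\int_0^\infty x^\alpha e^{I(x;r)}\,dx .
\]
\end{theorem}

The convergence for fixed $r$, without a rate, is \cite[Theorem 1.7]{ACZ}.

\subsection*{Outline}

Section \ref{sec:id} contains the exact identities, and Section \ref{sec:bound} the positivity bound. In Section \ref{sec:n} we construct $I$ by comparing consecutive values of $n$. In Section \ref{sec:PV} we pass to the limit in the differential equations, and in Section \ref{sec:asy} we find the boundary behaviour. The proofs of the main results are completed in Sections \ref{sec:proof1} and \ref{sec:proof2}.

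\section{Differential identities for the Hankel determinant}\label{sec:id}

For $t>0$ and $r>1$, let
\[
(t_0,t_1,t_2)=(0,t/r,t),\qquad(\gamma_0,\gamma_1,\gamma_2)=(\alpha,2,0),\qquad w(\lambda)=\lambda^\alpha(\lambda-t_1)^2e^{-\lambda}.
\]
Let $H_n(t_1,t_2)$ be the $n\times n$ Hankel determinant of the weight $w$ on $[t_2,\infty)$, and put $F_n=\log\big(H_n(t_1,t_2)/H_n(0,0)\big)$. By Heine's formula and the substitution $\lambda\mapsto\lambda/n$, the left-hand side of \eqref{main} equals
\begin{equation}\label{In}
I_n(s;r):=F_n\Big(\frac{s}{4n},\frac{rs}{4n}\Big).
\end{equation}
We write $\partial_j=\partial/\partial t_j$ and $D=t_1\partial_1+t_2\partial_2$. Thus $D=t\frac{d}{dt}$ at fixed $r$, and $D=x\frac d{dx}$ whenever $t$ is a constant multiple of $x$.

Let $p_k$ be the monic orthogonal polynomials for $w$ on $[t,\infty)$. Their zeros lie in $(t,\infty)$, their squared norms are $h_k=H_{k+1}/H_k$ with $H_0=1$, and
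\[
\lambda p_k=p_{k+1}+b_kp_k+\beta_kp_{k-1},\qquad\beta_k=h_k/h_{k-1},\qquad p_{-1}=0.
\]
As $t\to0$, the moments of $w$ tend to those of $\lambda^\nu e^{-\lambda}$, so the $p_k$ tend to the monic Laguerre polynomials. In particular,
\begin{equation}\label{Lag}
F_n\to0,\qquad b_k\to2k+\nu+1,\qquad
\frac{p_n(t_j)^2}{h_n}\to\Lambda_n:=\frac{\Gamma(n+\nu+1)}{n!\,\Gamma(\nu+1)^2}.
\end{equation}

Fix $n\ge1$, and put $\langle f\rangle=h_n^{-1}\int_t^\infty fw\,d\lambda$ and $\tilde p=\beta_np_{n-1}$. If $f$ is a polynomial of degree less than $n$, then $\langle p_nf\rangle=0$ and $\langle\tilde pf\rangle$ is the coefficient of $\lambda^{n-1}$ in $f$. For $j=0,1,2$ define
\[
u_j=-\frac{\tilde p(t_j)}{p_n(t_j)},\qquad f_j=\tilde p+u_jp_n .
\]
Since $f_j(t_j)=0$, the quotient $f_j/(\lambda-t_j)$ is a polynomial of the form $u_j\lambda^{n-1}+\cdots$. Hence
\begin{equation}\label{orth}
\Big\langle\frac{p_nf_j}{\lambda-t_j}\Big\rangle=0,\qquad
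\Big\langle\frac{f_j^2}{\lambda-t_j}\Big\rangle=u_j .
\end{equation}
Finally, set $R_2=p_n(t)^2w(t)/h_n$ and, for $j=0,1$,
\[
G_j=\Big\langle\frac{p_n^2}{\lambda-t_j}\Big\rangle,\qquad R_j=\gamma_jG_j,\qquad
\delta_j=u_2-u_j,\qquad\eps_j=t-t_j .
\]
The $R_j$ and $-u_jR_j$ are the usual auxiliary quantities of the ladder operator method; compare \cite{BC,LCX}.

\begin{lemma}\label{lem:id}
We have $DF_n\to0$ as $t\to0$, and
\begin{align}
&R_0+R_1+R_2=1, && u_0R_0+u_1R_1+u_2R_2=n,\label{sum}\\
&\partial_j(F_{n+1}-F_n)=-R_j, && \partial_jDF_n=-u_jR_j\qquad(j=1,2).\label{dF}
\end{align}
Moreover, with $\mu=\nu-\sum_{j=0}^1(2\delta_j+\eps_j)R_j$, we have for $j=0,1$
\begin{equation}\label{ode}
D\delta_j=\eps_ju_j-\delta_j(\mu+\delta_j),\qquad
DG_j=(\mu+2\delta_j+\eps_j)G_j-1,\qquad
DR_2=\mu R_2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Integration by parts.} For a polynomial $f$, let $L_jf=\gamma_j\langle f/(\lambda-t_j)\rangle$ for $j=0,1$, and let $L_2f=f(t)w(t)/h_n$. Then $L_j(p_n^2)=R_j$. Also $L_j(p_nf_j)=0$, by \eqref{orth} and $f_2(t)=0$, so $L_j(p_n\tilde p)=-u_jR_j$. Integrating $(fw)'$ over $[t,\infty)$ gives $\sum_{j=0}^2L_jf=\langle f-f'\rangle$. The choices $f=p_n^2$ and $f=p_n\tilde p$ yield \eqref{sum}.

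\emph{Dilation.} Let $\DD=D+\lambda\partial_\lambda$. Substituting $\lambda=t\xi$ and differentiating in $t$, we find
\begin{equation}\label{dil}
D\int_t^\infty fw\,d\lambda=\int_t^\infty\big(\DD f+(\nu+1-\lambda)f\big)w\,d\lambda .
\end{equation}
Here $f$ is a polynomial with coefficients depending smoothly on $t$, possibly divided by $\lambda-t_0$ or $\lambda-t_1$. Since $\DD p_k-kp_k$ has degree less than $k$, the choices $f=p_kp_l$ with $l\le k$ give the Toda relations
\begin{equation}\label{toda}
D\log h_k=2k+\nu+1-b_k,\qquad\DD p_k=kp_k+\beta_kp_{k-1}.
\end{equation}
Together with the three-term recurrence, they imply
\[
\DD p_n=np_n+\tilde p,\qquad\DD\tilde p=(\lambda+n+1-b_n)\tilde p-\beta_np_n .
\]
Now use $D[f(t_j)]=(\DD f)(t_j)$ to differentiate $u_j$ and $R_2$, noting that $D\log w(t)=\nu-t$. To differentiate $G_j$, use \eqref{dil} with $f=p_n^2/(\lambda-t_j)$ and the relation $\langle p_n\tilde p/(\lambda-t_j)\rangle=-u_jG_j$ from \eqref{orth}. The result is
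\begin{align*}
&Du_j=u_j^2-(b_n-1-t_j)u_j+\beta_n,\\
&DG_j=(b_n-1-t_j-2u_j)G_j-1,\\
&DR_2=(b_n-1-t-2u_2)R_2 .
\end{align*}
Subtracting the equation for $u_j$ from that for $u_2$, we obtain \eqref{ode} with $b_n-1-t-2u_2$ in place of $\mu$. Applying $D$ to $R_0+R_1+R_2=1$ shows that these two quantities are equal.

\emph{Moving one point.} Write $p_n=\lambda^n+\sigma_n\lambda^{n-1}+\cdots$, so that $\sigma_n=-\sum_{k<n}b_k$. Summing the first relation in \eqref{toda} over $k<n$ gives $DF_n=n(n+\nu)+\sigma_n$, which tends to $0$ as $t\to0$ by \eqref{Lag}. For $j=1,2$ and polynomial $f$ we have
\[
h_n^{-1}\,\partial_j\int_{t_2}^\infty fw\,d\lambda=\langle\partial_jf\rangle-L_jf .
\]
Taking $f=p_n^2$ gives $\partial_j\log h_n=-R_j$, and taking $f=p_n\tilde p$ gives $0=\partial_j\sigma_n+u_jR_j$. This proves \eqref{dF}.
\end{proof}

\section{A positivity bound}\label{sec:bound}

The central estimate is $0\le\delta_jG_j\le1$. It is a form of the classical monotonicity of Stieltjes transforms to the left of the support, and has a short direct proof.

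\begin{lemma}\label{lem:key}
For all $n\ge1$, $t>0$, $r>1$ and $j=0,1$,
\begin{equation}\label{key}
0<G_j\le1,\qquad0<R_2\le1,\qquad0\le\delta_jG_j\le1 .
\end{equation}
Consequently,
\begin{equation}\label{cons}
\mu=\bigO(1),\qquad u_2=n+\bigO(1),\qquad u_jR_j=nR_j+\bigO(1)\quad(j=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Since $0<G_0\le G_1$, we have $R_0+R_1\ge\min(2,\nu)G_1\ge G_1$. As $R_2>0$, the first two bounds follow from \eqref{sum}. For the third, write $f_2=f_j+\delta_jp_n$ and use \eqref{orth}:
\[
u_j+\delta_j^2G_j=\Big\langle\frac{f_2^2}{\lambda-t_j}\Big\rangle\le\Big\langle\frac{f_2^2}{\lambda-t}\Big\rangle=u_2 .
\]
Thus $\delta_j^2G_j\le\delta_j$, which means that $0\le\delta_jG_j\le1$.

We also have $\eps_jG_j\le1$, because $\lambda-t_j\ge\eps_j$ on $[t,\infty)$. Hence $\mu=\bigO(1)$. By \eqref{sum}, $u_2-n=\delta_0R_0+\delta_1R_1=\bigO(1)$. Finally, $(u_j-n)R_j=(u_2-n)R_j-(u_2-u_j)R_j=\bigO(1)$.
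\end{proof}

\begin{lemma}\label{lem:small}
There is $c>0$ such that, for $nt\le c$ and $j=0,1$,
\[
\delta_j=\bigO(nt),\qquad\mu=\nu+\bigO(nt),\qquad R_2=\Lambda_n(1-r^{-1})^2t^\nu e^{\bigO(nt)} .
\]
For each $T>0$, $\delta_j$ is bounded uniformly in $n$ on $nt\le T$.
\end{lemma}

\begin{proof}
By \eqref{ode} and Lemma \ref{lem:key},
\begin{equation}\label{ineq}
D\delta_j\le Cnt-\mu\delta_j,\qquad|\mu-\nu|\le C(\delta_0+\delta_1+t).
\end{equation}
For fixed $n$ and $r$, all $u_j$ have the same finite limit as $t\to0$, so $\delta_j\to0$ and $\mu\to\nu$. On any interval $(0,t^*]$ where $\mu\ge0$, integrating \eqref{ineq} gives $\delta_j\le Cnt$, and then $|\mu-\nu|\le C_1nt$ with $C_1=C_1(\alpha)$. Since $\nu>1$, the function $\mu$ cannot have a first zero with $nt\le c:=1/C_1$. This proves the first two estimates.

The third follows by integrating $D\log(t^{-\nu}R_2)=\mu-\nu$ from $t=0$, where $t^{-\nu}R_2\to\Lambda_n(1-r^{-1})^2$ by \eqref{Lag}. The last assertion follows from \eqref{ineq}, $\mu=\bigO(1)$ and Gronwall's inequality on $c\le nt\le T$.
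\end{proof}

\section{Large $n$ analysis of the Hankel determinant}\label{sec:n}

\begin{proposition}\label{prop:conv}
There is a real analytic function $I$ on $(0,\infty)\times(1,\infty)$ such that
\[
I_n(s;r)=I(s;r)+\bigO(rs/n)\qquad\text{for all }n\ge1,\ s>0,\ r>1 .
\]
All derivatives of $I_n$ converge locally uniformly to those of $I$. Moreover, $I$ and $s\partial_sI$ are $\bigO(rs)$.
\end{proposition}

\begin{proof}
Fix $r$ and regard $F_n$ as a function of $t$. By \eqref{dF} and Lemma \ref{lem:key},
\begin{align*}
&D^2F_n=-\sum_{j=1}^2t_ju_jR_j=\bigO(nt),\\
&D\Big(F_{n+1}-F_n-\frac1nDF_n\Big)=\frac1n\sum_{j=1}^2t_j(u_j-n)R_j=\bigO\Big(\frac tn\Big).
\end{align*}
Integrating from $t=0$, where $F_n$, $F_{n+1}$ and $DF_n$ vanish, we see that $DF_n$ and $F_n$ are $\bigO(nt)$, and that
\[
F_{n+1}(t)=F_n(t)+\frac1nDF_n(t)+\bigO\Big(\frac tn\Big)=F_n\Big(\frac{n+1}{n}\,t\Big)+\bigO\Big(\frac tn\Big).
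\]
The second equality is Taylor's formula in the variable $\log t$. At $t=rs/(4n+4)$ this reads
\[
I_{n+1}(s;r)-I_n(s;r)=\bigO(rs/n^2).
\]
Summing over $n$ gives the limit $I$ and the error term.

For analyticity, shift the integration variables by $t$:
\[
H_n=\frac{e^{-nt}}{n!}\int_{[0,\infty)^n}\Delta_n(\xi)^2\prod_{i=1}^n(\xi_i+t)^\alpha(\xi_i+\eps_1)^2e^{-\xi_i}\,d\xi_i .
\]
This is holomorphic in $(t,\eps_1)\in\mathbb C^2$ for $|\eps_1|<\operatorname{Re}t$. In that domain $|\xi+\eps_1|\le|\xi+t|$ for $\xi\ge0$, so $|(\xi+t)^\alpha(\xi+\eps_1)^2|\le(\xi+|t|)^\nu$. Shifting back by $|t|$ gives $|H_n|\le e^{n|t|}H_n(0,0)$.

Hence $e^{I_n}$ extends holomorphically to $\{|(r-1)s|<\operatorname{Re}(rs)\}$, a complex neighbourhood of $(0,\infty)\times(1,\infty)$, and is bounded there by $e^{|rs|/4}$. A holomorphic function on a polydisc with real centre is determined by its values at real points. By Montel's theorem, $e^{I_n}$ therefore converges uniformly in a complex neighbourhood of each real point. The limit equals $e^I>0$ at real points, so $I$ is real analytic and the derivatives converge. The bounds on $I$ and $s\partial_sI$ follow from those on $F_n$ and $DF_n$.
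\end{proof}

With $I=I(x;r)$, define the real analytic functions
\begin{equation}\label{defP}
P_2=-4\,\partial_r\partial_xI,\qquad P_1=-4\,\partial_x(x\partial_xI)-rP_2,\qquad P_0=1-P_1-P_2 .
\end{equation}
From now on $t=rx/(4n)$. By \eqref{In} and \eqref{dF},
\[
-4\,\partial_r\partial_xI_n=\frac{u_2R_2}{n},\qquad
-4\,\partial_x(x\partial_xI_n)=\frac{u_1R_1+ru_2R_2}{n}.
\]
So Proposition \ref{prop:conv}, \eqref{cons} and \eqref{sum} imply that, locally uniformly,
\begin{equation}\label{RP}
R_j\to P_j\qquad\text{as }n\to\infty,\qquad j=0,1,2 .
\end{equation}

\section{The limiting system and two coupled Painlev\'e V equations}\label{sec:PV}

Fix $r$. Let $(z_0,z_1,z_2)=(0,1,r)$ and $\kappa_j=\sqrt{(r-z_j)x}$, so that $n\eps_j=\kappa_j^2/4$ for $j=0,1$.

By Lemmas \ref{lem:key} and \ref{lem:small}, the functions $\delta_j$ and $G_j$ are bounded on compact subsets of $x\in(0,\infty)$, uniformly in $n$. Hence $\eps_j\to0$ and $\eps_ju_j=\eps_j(u_2-\delta_j)\to\kappa_j^2/4$ locally uniformly, and by \eqref{ode} the derivatives of $\delta_j$ and $G_j$ are locally bounded too. By the Arzel\`a-Ascoli theorem, $\delta_j\to d_j$ and $G_j\to g_j$ locally uniformly along a subsequence. By \eqref{RP}, $P_j=\gamma_jg_j$ for $j=0,1$. Passing to the limit in the integrated form of \eqref{ode}, we obtain
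\begin{equation}\label{sys}
Dd_j=\frac{\kappa_j^2}{4}-d_j(m+d_j),\qquad Dg_j=(m+2d_j)g_j-1,\qquad DP_2=mP_2,
\end{equation}
where $m=\nu-2(d_0P_0+d_1P_1)$. In particular all these functions are smooth in $x$.

The bounds of Section \ref{sec:bound} pass to the limit, with constants independent of $r$. For all $x>0$,
\begin{equation}\label{global}
0\le g_j\le1,\qquad d_j\ge0,\qquad d_jg_j\le1,\qquad m=\bigO(1).
\end{equation}
For $rx\le4c$, since $\Lambda_n\sim n^\nu/\Gamma(\nu+1)^2$,
\begin{equation}\label{local}
d_j=\bigO(rx),\qquad m=\nu+\bigO(rx),\qquad
P_2=\frac{(1-r^{-1})^2(rx/4)^\nu}{\Gamma(\nu+1)^2}\,e^{\bigO(rx)} .
\end{equation}
Thus $P_2>0$ for small $x$, and by \eqref{sys} for all $x$. Also $g_1>0$, since at a zero of the nonnegative function $g_1$ we would have $Dg_1=-1$. We can therefore define the positive real analytic functions
\[
q_1=\sqrt{P_1},\qquad q_2=\sqrt{P_2}.
\]
By \eqref{defP}, they do not depend on the subsequence.

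\begin{proposition}\label{prop:PV}
The functions $q_1$ and $q_2$ satisfy \eqref{PV}.
\end{proposition}

\begin{proof}
Put $m_2=m/2$, $m_j=m_2+d_j$ for $j=0,1$, and $W=Dm_2+m_2^2+rx/4$. Then \eqref{sys} gives, for $j=0,1,2$,
\[
DP_j=2m_jP_j-\gamma_j,\qquad Dm_j+m_j^2=W-\frac{z_jx}{4}.
\]
Differentiating the first equation and using the second, we get
\begin{equation}\label{erm}
2P_jD^2P_j-(DP_j)^2+\gamma_j^2=(4W-z_jx)P_j^2 .
\end{equation}
It remains to eliminate $W$, as in \cite[Section 4]{ACZ}. For $j=1,2$, equation \eqref{erm} reads
\begin{equation}\label{qj}
x\Big((xq_j')'+\frac{z_jq_j}{4}\Big)+\frac{\gamma_j^2}{4q_j^3}=Wq_j .
\end{equation}
For $j=0$, since $DP_0=-2xS$, it reads $WP_0^2=\alpha^2/4-xP_0(xS)'-x^2S^2$. Multiplying \eqref{qj} by $P_0^2$ and substituting this expression gives \eqref{PV}.
\end{proof}

\section{Boundary behaviour of the special solutions}\label{sec:asy}

\subsection{Asymptotics when $(r-1)x\to\infty$}

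\begin{proposition}\label{prop:large}
For all $x>0$, $r>1$ and $j=0,1$,
\[
d_j=\frac{\kappa_j}{2}+\bigO(1),\qquad\kappa_jg_j=\bigO(1),\qquad g_j=\frac1{\kappa_j}+\bigO\Big(\frac1{\kappa_j^2}\Big).
\]
\end{proposition}

\begin{proof}
We drop the index $j$ and put $\eta=d-\kappa/2$. Since $D\kappa=\kappa/2$, the first equation in \eqref{sys} becomes
\[
D\eta=-\Big(d+\frac\kappa2\Big)\eta-md-\frac\kappa4 .
\]
Choose $M=M(\alpha)\ge1$ with $|m|\le M$. Then $|md+\kappa/4|\le M(d+\kappa/2)$, so $|\eta|$ decreases wherever it exceeds $M$. By \eqref{local}, $\eta\to0$ as $x\to0$. Hence $|\eta|\le M$ for all $x$.

By \eqref{global}, it follows that $\kappa g=2dg-2\eta g=\bigO(1)$. The second equation in \eqref{sys} now shows that the bounded function $E=\kappa g-1$ satisfies
\[
DE=\kappa E+\Big(\frac12+m+2\eta\Big)\kappa g=\kappa E+\bigO(1),
\qquad\text{that is,}\qquad\frac{dE}{d\kappa}=2E+\bigO(\kappa^{-1}).
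\]
Integrating $(e^{-2\kappa}E)'$ from $\kappa$ to $\infty$ gives $|E(\kappa)|\le C\int_\kappa^\infty e^{2(\kappa-v)}v^{-1}\,dv\le C/\kappa$.
\end{proof}

\subsection{Asymptotics when $rx\to0$}

\begin{proposition}\label{prop:small}
For $rx\le4c$, we have $g_1=1/\nu+\bigO(rx)$.
\end{proposition}

\begin{proof}
Put $\rho=rx$ and $\rho_0=4c$. By \eqref{sys}, \eqref{global} and \eqref{local},
\[
D\big[\rho^{-\nu}(g_1-1/\nu)\big]=\rho^{-\nu}(m+2d_1-\nu)g_1=\bigO(\rho^{1-\nu}).
\]
Integrating from $\rho$ to $\rho_0$, and using $g_1\le1$ at $\rho_0$ and $\nu>1$, we find
\[
|g_1-1/\nu|\le C\rho^\nu+C\rho^\nu\int_\rho^{\rho_0}v^{-\nu}\,dv=\bigO(\rho).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{main} is Proposition \ref{prop:conv}. By \eqref{defP}, $D^2I=-\frac x4(q_1^2+rq_2^2)$. Since $I$ and $DI$ are $\bigO(rx)$, two integrations from $0$ give \eqref{I}. Part (b) is Proposition \ref{prop:PV}. Part (c) follows from Proposition \ref{prop:large}, because $q_1^2=2g_1$, $q_2^2=1-\alpha g_0-2g_1$ and $\kappa_0\ge\kappa_1$. Part (d) follows from Proposition \ref{prop:small}, from \eqref{local}, and from the expansion $J_\nu(z)=(z/2)^\nu\Gamma(\nu+1)^{-1}(1+\bigO(z^2))$.
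\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Inserting part (d) into \eqref{I} gives \eqref{Ismall}. For \eqref{Ilarge}, let $\widetilde I=I+rx/4$, so that $D^2\widetilde I=(\kappa_0^2P_0+\kappa_1^2P_1)/4$. As usual for Painlev\'e systems \cite{Okamoto}, this is the derivative of a Hamiltonian, namely
\[
K=\sum_{j=0}^1\Big[\Big(\frac{\kappa_j^2}{4}-d_j^2\Big)P_j+\gamma_jd_j\Big]+\frac{m^2-\nu^2}{4}.
\]
Indeed, \eqref{sys} gives $\kappa_j^2/4-d_j^2=Dd_j+md_j$ and $2d_jP_j-\gamma_j=DP_j-mP_j$. So $D$ applied to the $j$-th summand is $\kappa_j^2P_j/4+mD(d_jP_j)$, while $D(m^2/4)=-m\sum_jD(d_jP_j)$. Thus $DK=D^2\widetilde I$. Both $K$ and $D\widetilde I$ tend to $0$ as $x\to0$, so they are equal.

By Proposition \ref{prop:large}, $(\kappa_j^2/4-d_j^2)g_j=(\kappa_j/2-d_j)(\kappa_j/2+d_j)g_j=\bigO(1)$, and therefore $K=(\alpha\kappa_0+2\kappa_1)/2+\bigO(1)$. Hence $D(\widetilde I-\alpha\kappa_0-2\kappa_1)=\bigO(1)$. The expression in parentheses is bounded for $rx\le1$, and integrating from $x=1/r$ gives \eqref{Ilarge}.
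\end{proof}

\section{Proof of Theorem \ref{thm:Q}}\label{sec:proof2}

The ratio is invariant under scaling, so we may use the weight $\lambda^\alpha e^{-\lambda}$ in \eqref{LUE}. Fixing the smallest of $n+1$ eigenvalues at $y$ gives
\[
Q_{n+1,\alpha}(r)=\Big(\prod_{k=0}^nk!\,\Gamma(k+\alpha+1)\Big)^{-1}\int_0^\infty y^\alpha e^{-y}H_n(y,ry)\,dy .
\]
Since $H_n(0,0)=\prod_{k=0}^{n-1}k!\,\Gamma(k+\alpha+3)$, the substitution $y=x/(4n)$ turns this into
\[
Q_{n+1,\alpha}(r)=\frac{\Gamma(n+\alpha+2)}{n!\,n^{\alpha+1}}\cdot
\frac{1}{4^{\alpha+1}\Gamma(\alpha+1)\Gamma(\alpha+2)}\int_0^\infty x^\alpha e^{I_n(x;r)-x/(4n)}\,dx .
\]
The first factor is $1+\bigO(n^{-1})$. By \eqref{main}, the exponent is $I(x;r)+\bigO(rx/n)$ on the whole half line. By \eqref{Ilarge}, $e^{I(x;r)}\le Ce^{-rx/8}$. For all $n$ larger than a constant depending only on $\alpha$, we thus have
\[
\int_0^\infty x^\alpha\big|e^{I_n(x;r)-x/(4n)}-e^{I(x;r)}\big|\,dx
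\le\frac Cn\int_0^\infty x^\alpha\,rx\,e^{-rx/16}\,dx=\bigO\Big(\frac{r^{-\alpha-1}}{n}\Big).
\]
On the other hand, $I(x;r)\ge-Crx$ by Proposition \ref{prop:conv}, so $\int_0^\infty x^\alpha e^{I(x;r)}dx\ge\Gamma(\alpha+1)(Cr)^{-\alpha-1}$. The relative error is therefore $\bigO(n^{-1})$, uniformly in $r>1$. \qed

\end{document}
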